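\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Almost sharp Strichartz estimates and subcritical well-posedness
for 2d periodic multiplicative stochastic NLS}
\author{Claude}
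\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Schr\"odinger group of the Anderson Hamiltonian on the
two-dimensional torus almost surely obeys the $L^r_{t,x}$ Strichartz estimates
of the free group, up to an arbitrarily small loss of derivatives. For the NLS
with white noise potential we deduce local well-posedness above the scaling
exponent, global well-posedness below the energy space, and an almost linear
bound on the growth of strong solutions.
\end{abstract}

\section{Introduction}

We study the defocusing nonlinear Schr\"odinger equation
\[
 i\partial_t u-\Delta u=u\cdot\xi-u|u|^{2n}\quad\text{on }\T^2=\R^2/\Z^2,
\]
where $n\ge1$ is an integer and $\xi$ is real spatial white noise. Since $\xi$
lies only in $\cC^{-1-\eps}$, an infinite multiple of $u$ has to be subtracted.
The noise and this counterterm are absorbed into the \emph{Anderson
Hamiltonian} $H$ ``$=$'' $\Delta+\xi-\infty$, a self-adjoint operator
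constructed by Allez and Chouk \cite{AC}, see also \cite{GUZ,La}. The equation
becomes
\begin{equation}\label{nls}
 (i\partial_t-H)u=-u|u|^{2n},\qquad u(0)=u_0 .
\end{equation}

For regular data adapted to the noise, \eqref{nls} was solved by Debussche and
Weber \cite{DW}, by Gubinelli, Ugurcan and Zachhuber \cite{GUZ}, and for all
powers by Tzvetkov and Visciglia \cite{TV}. To our knowledge the best
Strichartz estimates for $H$ are those of Mouzard and Zachhuber \cite{MZ} on
compact surfaces and of Zachhuber \cite{Z} on the torus. The latter read
\[
 \|e^{-itH}f\|_{L^r_{[0,1]}L^r}\lesssim\|f\|_{\cH^{1-\frac3r+\eps}},
 \qquad r\ge4 .
\]
At $r=4$ both lose slightly more than the quarter derivative lost by Burq,
G\'erard and Tzvetkov \cite{BGT} on a general surface, whereas Bourgain's
estimate \cite{Bo} for the flat Laplacian loses only $\eps$. They give local
well-posedness in $\cH^s$ for $s>1-\frac1{2n}$, which is also the threshold
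obtained recently on $\R^2$ in \cite{MZ2}. The paper \cite{Z} further proves
global well-posedness in the energy space, and the bound
$\|Hu(t)\|_{L^2}\lesssim(1+|t|)^{4+\eps}$ for strong solutions.

Whether the loss can be reduced on the torus is posed as an open question in
\cite[Remark 1.5]{Z}. That remark also records that an earlier version had
claimed an arbitrarily small loss, with an incorrect proof. We answer the
question and determine the best exponent.

By a solution we mean a solution of the mild equation
\begin{equation}\label{mild}
 u(t)=e^{-itH}u_0+i\int_0^te^{-i(t-t')H}(u|u|^{2n})(t')\,dt'.
\end{equation}
Local well-posedness (LWP) in $\cH^s$ means existence, uniqueness in a
specified subspace of $C_{[0,T]}\cH^s$, and continuous dependence on $u_0$.
Global well-posedness (GWP) means that $T$ is arbitrary. The following results
hold on a single event of probability one, which does not depend on the data.

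\begin{theorem}[2d Anderson Strichartz estimates]\label{T1}
For $4\le r<\infty$ and $\eps>0$,
\[
 \|e^{-itH}f\|_{L^r_{[0,1]}L^r}\lesssim\|f\|_{\cH^{1-\frac4r+\eps}} .
\]
The estimate fails for every $\eps<0$.
\end{theorem}

\begin{theorem}[2d subcritical LWP]\label{T2}
Equation \eqref{nls} is LWP in $\cH^s$ for $s\in(1-\frac1n,1)$, up to a time
$T\sim(1+\|u_0\|_{\cH^s})^{-K}$ with $K=K(n,s)$. In particular the cubic
equation is LWP for all $s\in(0,1)$.
\end{theorem}

\begin{theorem}[2d GWP below the energy space]\label{T3}
Equation \eqref{nls} is GWP in $\cH^s$ for $s\in(1-\frac1{3n},1)$, and for
every $\eps>0$
\[
 \|u(t)\|_{\cH^s}\lesssim_{\|u_0\|_{\cH^s}}
 (1+|t|)^{\frac{1-s}{1-3n(1-s)}+\eps}.
\]
\end{theorem}

\begin{theorem}[2d growth of strong solutions]\label{T4}
If $u_0\in\cD(H)$, then $\|Hu(t)\|_{L^2}\lesssim_{u_0}(1+|t|)^{1+\eps}$ for
every $\eps>0$.
\end{theorem}

The proofs in \cite{MZ,Z} treat the noise as a perturbation of order one,
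which at frequency $N$ is possible for times up to $N^{-1}$. We show that the
Anderson group stays close to the free group for times up to $N^{-\eps}$:
\begin{equation}\label{key}
 \|(e^{-itH}-e^{-it\Delta})f\|_{L^2}
 \lesssim|t|^{\frac12-\eps}\|f\|_{\cH^\eps},\qquad|t|\le1 .
\end{equation}
For this we bound the first term of the Dyson series by matrix concentration,
and pass the resulting square-root cancellation on to the full propagator.
This strategy is due to Black, Drogin and Hern\'andez \cite{BDH}, who developed
it for weakly coupled random potentials. Here there is no small coupling and
the potential needs renormalisation. The divisor bound replaces their
dispersive estimate, and it is strong enough to allow an ultraviolet cutoff at
any power of $N$.

The nonlinear results use an identity for the correlation
$\Im\langle u(t+h),u(t)\rangle$, whose flux is cubic in the time increment
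$u(t+h)-u(t)$. It resembles the flux estimate of Constantin, E and Titi
\cite{CET} for the Euler equation, and it avoids all commutators with $H$. For
Theorem \ref{T3} it supplies an almost conservation law in the sense of the
$I$-method \cite{CKSTT}; see \cite{DPST} for the cubic equation on $\T^2$
without noise and $s>\frac23$, and \cite{Ho} for bounded potentials on $\R^3$.
For the cubic case of Theorem \ref{T2} it supplies an energy estimate that
makes up for the loss in the Strichartz estimates, in the spirit of
\cite{KTz}. Time increments are also used for an NLS with singular potential
in \cite{IS}.

\begin{remark}
The number $1-\frac1n$ is the scaling exponent, so Theorem \ref{T2} reaches
the subcritical threshold of \cite{Bo} for $\xi=0$. Two results known for
$\xi=0$ are not obtained here: the endpoint $\eps=0$ of Theorem \ref{T1} for
$r>4$ \cite{Bo}, and GWP of the cubic equation for all $s>0$ \cite{HK}. Also,
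we use the law of $\xi$ and not only its regularity. Unlike \cite{Z}, we
therefore make no claim for general enhanced potentials.
\end{remark}

Section \ref{S2} recalls the free estimate and Section \ref{S3} collects what
we need about $H$. Section \ref{S4} contains the proofs of \eqref{key} and
Theorem \ref{T1}, and Section \ref{S5} those of Theorems \ref{T2}--\ref{T4}.
Standard tools are stated in the appendix.

\medskip\noindent\textbf{Notations and conventions.}
We write $W^{s,p}$ for the Bessel potential spaces on $\T^2$,
$\cH^s=W^{s,2}$, $\cC^s=B^s_{\infty,\infty}$ and $L^p_JX=L^p(J;X)$. Further,
$\langle f,g\rangle=\int f\bar g$, $e_k=e^{2\pi ik\cdot x}$,
$\ell_k=4\pi^2|k|^2$, and $P_{\le M}$ is the Fourier projection to $|k|\le M$.
We set
\[
 F(u)=u|u|^{2n},\qquad\cP(u)=\int_{\T^2}|u|^{2n+2},\qquad
 \delta_hu(t)=u(t+h)-u(t).
\]
Implicit constants may depend on the realisation of $\xi$, on $n$ and on all
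exponents. In an exponent $C\eps$, the constant $C$ does not depend on $\eps$.

\section{Strichartz estimates for the free group}\label{S2}

We use only one dispersive estimate.

\begin{theorem}[Bourgain \cite{Bo}]\label{bourgain}
For every $\eps>0$,
$\|e^{-it\Delta}f\|_{L^4_{[0,1]}L^4}\lesssim\|f\|_{\cH^\eps}$.
\end{theorem}

It extends to profiles that are H\"older continuous in time. This is an
instance of the embedding $V^p\subset U^q$ of Koch and Tataru \cite{KTa}.

\begin{proposition}\label{transfer}
For every $\eps>0$,
$\|e^{-it\Delta}g(t)\|_{L^4_{[0,1]}L^4}
\lesssim\|g\|_{C^{1/3}([0,1];\cH^\eps)}$.
\end{proposition}

\begin{proof}
Let $g$ have norm one and put $g_j(t)=g(2^{-j}\lfloor2^jt\rfloor)$. The
function $g_j-g_{j-1}$ is constant on each of $2^j$ intervals, with values of
size $O(2^{-j/3})$ in $\cH^\eps$. Theorem \ref{bourgain} on each interval
gives $\|e^{-it\Delta}(g_j-g_{j-1})\|_{L^4L^4}\lesssim2^{j/4-j/3}$, which is
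summable.
\end{proof}

\section{The Anderson Hamiltonian on the torus}\label{S3}

We need a rate of convergence for the regularised operators. It is easily read
off from the construction of $H$ by quadratic forms \cite{MO}, which rests on
the exponential transform of Hairer and Labb\'e \cite{HL}. This section is
essentially known.

Write $\xi=\sum_kg_ke_k$, where the $g_k$ are centred jointly Gaussian,
$g_{-k}=\overline{g_k}$ and $\E g_k\overline{g_l}=\mathbf1_{k=l}$. For dyadic
$M\ge2$ set
\[
 \xi_M=P_{\le M}\xi,\qquad Y_M=(-\Delta)^{-1}(\xi_M-g_0),\qquad
 Z_M=|\nabla Y_M|^2-c_M+g_0,
\]
with $c_M=\E|\nabla Y_M(x)|^2\sim\log M$.

\begin{lemma}[cf.\ \cite{HL,DW}]\label{noise}
Almost surely there are $Y,Z$ such that for all rational $\kappa\in(0,1)$
\[
 \|Y_M-Y\|_{\cC^{1-\kappa}}+\|Z_M-Z\|_{\cC^{-\kappa}}\lesssim M^{-\kappa/8}.
\]
\end{lemma}

\begin{proof}
Let $D_M$ be $\partial_i(Y_{2M}-Y_M)$ or $Z_{2M}-Z_M$. It is a stationary
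field in the first or second Wiener chaos, and
$\E|\hat D_M(m)|^2\lesssim M^{-\kappa/2}\langle m\rangle^{\kappa-2}$. In the
second case this holds because Wick's formula bounds the variance by a
constant times $\sum|k|^{-2}|l|^{-2}$, summed over $k+l=m$, $|k|>M$, $l\ne0$.
So the $j$-th Littlewood--Paley block of $D_M$ has pointwise variance
$O(M^{-\kappa/2}2^{j\kappa})$. Hypercontractivity and Besov embedding give
$\E\|D_M\|_{\cC^{-\kappa}}\lesssim M^{-\kappa/4}$, and we conclude by
Borel--Cantelli.
\end{proof}

In particular $\|\xi_M\|_{L^\infty}\lesssim M^2$ by Bernstein's inequality.
Let $A_M=-\Delta-\xi_M+c_M+C_0$. A direct computation gives
\[
 B_M:=e^{Y_M}A_Me^{Y_M}
 =-\nabla\cdot e^{2Y_M}\nabla+e^{2Y_M}(C_0-Z_M).
\]
Define $B$ by the last expression with $Y,Z$ in place of $Y_M,Z_M$. By Lemmas
\ref{noise} and \ref{prod}, $B$ maps $W^{1,r}$ to $W^{-1,r}$ for
$1<r<\infty$, and
$\|B_M-B\|_{\cH^1\to\cH^{-1}}\lesssim M^{-\delta}$ for some $\delta\in(0,1)$.
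Moreover $|\langle e^{2Y_M}Z_Mv,v\rangle|\lesssim\|v\|_{\cH^{1/2}}^2
\le\|v\|_{\cH^1}\|v\|_{L^2}$. We can therefore fix a random $C_0$ such that
the $B_M$ and $B$ are uniformly coercive on $\cH^1$ and $A_M\ge1$.

Let $A\ge1$ be the operator of the closed form
$\langle Be^{-Y}u,e^{-Y}u\rangle$ on $e^Y\cH^1$. Its inverse
$A^{-1}=e^YB^{-1}e^Y$ is compact. Mollifying $\xi$ leads to the same $Y$ and
$Z$, so $A$ is the norm resolvent limit of the renormalised mollified
operators. It thus equals the operator $-H$ of \cite{AC,GUZ,Z} up to an
additive constant. Such a constant only multiplies solutions by a phase, and we
normalise
\[
 A=-H,\qquad e^{itA}=e^{-itH}.
\]
Let $\cD^s$ be the space with norm $\|A^{s/2}f\|_{L^2}$, and let
$\Pi_N=\mathbf1_{[N^2,4N^2)}(A)$ for dyadic $N\ge1$.

\begin{proposition}\label{op}
\begin{enumerate}[i.]
\item $\|A_M^{-1}-A^{-1}\|_{L^2\to L^2}\lesssim M^{-\delta}$ and
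$\|A_M^{-1}\|_{L^2\to\cH^{1/2}}\lesssim1$.
\item $\cD^s=\cH^s$ with equivalent norms for $|s|<1$.
\item $\|e^{-Y}u\|_{W^{2-\kappa,r}}\lesssim\|Au\|_{L^r}$ for $u\in\cD^2$,
$2\le r<\infty$ and $0<\kappa<\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part i follows from $A_M^{-1}=e^{Y_M}B_M^{-1}e^{Y_M}$ and the resolvent
identity for $B_M$ and $B$. Interpolation gives $\cD^s=e^Y\cH^s$ for
$0\le s\le1$, so ii follows from Lemma \ref{prod} and duality. For iii let
$g=Au\in L^r$. Then $v=B_M^{-1}e^{Y_M}g$ belongs to $W^{2,r}$ and solves
\[
 -\Delta v=2\nabla Y_M\cdot\nabla v+(Z_M-C_0)v+e^{-Y_M}g .
\]
By Lemma \ref{prod},
$\|v\|_{W^{2-\kappa,r}}\lesssim\|v\|_{W^{1+\kappa,r}}+\|g\|_{L^r}$ uniformly
in $M$. We absorb the first term on the right by interpolation, using
$\|v\|_{L^r}\lesssim\|v\|_{\cH^1}\lesssim\|g\|_{L^2}$, and let $M\to\infty$.
\end{proof}

\section{Strichartz estimates for the Anderson group}\label{S4}

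The first lemma is deterministic. It says that square-root cancellation in the
first Dyson term is inherited by the propagator, a principle we take from
\cite{BDH}.

\begin{lemma}\label{doubling}
Let $A_0$ be self-adjoint, and let $V$ be self-adjoint with
$\|V\|^2\le2^{j_0}$ for an integer $j_0\ge1$. Put
$X(t)=\int_0^te^{-it'A_0}Ve^{it'A_0}dt'$. Suppose that $\beta\ge1$ and
$\|X(2^{-j})\|\le\beta2^{-j/2}$ for all integers $j\ge0$. Then, with an
absolute constant $C$,
\[
 \|e^{it(A_0-V)}-e^{itA_0}\|\le Cj_0\beta|t|^{1/2},\qquad|t|\le1 .
\]
\end{lemma}

\begin{proof}
Let $U(t)=e^{-itA_0}e^{it(A_0-V)}$ and $D(t)=U(t)-1+iX(t)$. Duhamel's formula
gives $\|D(t)\|\le t^2\|V\|^2/2$. If a tilde denotes the conjugation
$S\mapsto e^{-itA_0}Se^{itA_0}$, then $U(2t)=\tilde U(t)U(t)$ and
$X(2t)=\tilde X(t)+X(t)$. Hence
\[
 D(2t)=\tilde D(t)+D(t)+(\tilde U(t)-1)(U(t)-1).
\]
The numbers $d_j=2^j\|D(2^{-j})\|$ therefore satisfy
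\[
 d_j\le\tfrac12\quad(j\ge j_0),\qquad
 d_{j-1}\le d_j+\tfrac12(\beta+2^{-j/2}d_j)^2 .
\]
Call $j$ good if $2^{j/2}\ge3j_0\beta$. If $j$ is good and
$d_j\le3j_0\beta^2$, then $d_{j-1}\le d_j+2\beta^2$. Downward induction from
$j_0$ thus gives $d_j\le\frac12+2j_0\beta^2\le3j_0\beta^2$ for all good $j$.
For these $j$ we get $\|U(2^{-j})-1\|\le2\beta2^{-j/2}$. For the others,
$\|U(2^{-j})-1\|\le2\le6j_0\beta2^{-j/2}$. The function
$t\mapsto\|U(t)-1\|$ is even, continuous and subadditive, so the claim follows
from the binary expansion of $|t|$.
\end{proof}

We check the hypothesis for $A_0=-\Delta$ and the finite matrix
$V_M=P_{\le M^6}\,\xi_M\,P_{\le M^6}$, in which $\xi_M$ acts by
multiplication.

\begin{lemma}\label{matrix}
Let $X_M(t)=\int_0^te^{it'\Delta}V_Me^{-it'\Delta}dt'$. Almost surely, for
every $\eps>0$,
\[
 \|X_M(2^{-j})\|_{L^2\to L^2}\lesssim M^\eps2^{-j/2}
 \quad\text{for all dyadic }M\ge2\text{ and integers }j\ge0 .
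\]
\end{lemma}

\begin{proof}
Let $t=2^{-j}$. If $t\le M^{-4}$, then
$\|X_M(t)\|\lesssim tM^2\le t^{1/2}$. This leaves $O(\log M)$ values of $j$
for each $M$. Put $\phi(\omega)=\int_0^te^{it'\omega}dt'$, so that
$|\phi(\omega)|\le\min(t,2/|\omega|)$. On the range of $P_{\le M^6}$ we have
\[
 X_M(t)=\sum_{|m|\le M}g_m\Sigma_m,\qquad
 \Sigma_me_l=\phi(\ell_l-\ell_{l+m})P_{\le M^6}e_{l+m},\qquad
 \Sigma_m^*=\Sigma_{-m}.
\]
Thus $X_M(t)$ is a centred Gaussian Hermitian matrix of dimension
$O(M^{12})$, and $\E X_M(t)^2=\sum_m\Sigma_m^*\Sigma_m$ is diagonal. By the
divisor bound \eqref{divisor}, its $l$-th entry is at most
\[
 \sum_{|k|\le M^6}|\phi(\ell_l-\ell_k)|^2
 \le C_\eps M^\eps\sum_{q\in\Z}\min(t,|q|^{-1})^2\le C'_\eps M^\eps t .
\]
Lemma \ref{tropp} gives
$\mathbb P(\|X_M(t)\|\ge M^\eps t^{1/2})\le CM^{12}\exp(-c_\eps M^\eps)$.
We conclude by Borel--Cantelli, for a sequence of $\eps$ tending to zero.
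\end{proof}

\begin{theorem}[Comparison with the free group]\label{comparison}
The bound \eqref{key} holds for every $\eps>0$.
\end{theorem}

\begin{proof}
Let $f=\Pi_Nf$ with $\|f\|_{L^2}=1$. Put $u=e^{itA}f$ and
$u_M=A_M^{-1}Au\in C^1(\R;\cH^2)$. Since
$(-i\partial_t-A_M)u_M=(A_M^{-1}-A^{-1})A^2u$, Proposition \ref{op} gives
\[
 \|u_M-u\|_{L^2}+\|(-i\partial_t-A_M)u_M\|_{L^2}\lesssim M^{-\delta}N^4,
 \qquad\|u_M\|_{\cH^{1/2}}\lesssim N^2 .
\]
Let $A_M'=-\Delta-V_M+c_M+C_0$. The operator $A_M'-A_M=\xi_M-V_M$ has norm
$O(M^2)$ and vanishes on the range of $P_{\le M^6/2}$. Hence
$\|(A_M'-A_M)u_M\|_{L^2}\lesssim M^2M^{-3}N^2$. Duhamel's formula for $A'_M$,
applied to $u_M$, yields
\[
 \|e^{itA}f-e^{itA_M'}f\|_{L^2}\lesssim M^{-\delta}N^4,\qquad|t|\le1 .
\]
We compare $e^{itA'_M}$ with $e^{-it\Delta}$ by Lemmas \ref{doubling} and
\ref{matrix}, with $j_0\lesssim\log M$. The scalar $c_M+C_0$ contributes
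$O(|t|\log M)$. So for every $\eps'>0$
\[
 \|(e^{itA}-e^{-it\Delta})f\|_{L^2}
 \lesssim M^{\eps'}|t|^{1/2}+M^{-\delta}N^4 .
\]
Choose $M\sim(N^4/|t|)^{1/\delta}$ and $\eps'=\delta\eps/8$. The right-hand
side is then $O(N^{\eps/2}|t|^{1/2-\eps})$. We sum over $N$ using Proposition
\ref{op}.ii.
\end{proof}

We can now prove the Strichartz estimates, including derivatives.

\begin{theorem}[Anderson Strichartz estimates]\label{str}
Let $4\le r<\infty$, $|\sigma|<1$ and $\eps>0$. For every interval $J$ with
$|J|\le1$,
\begin{align}
 \|e^{itA}f\|_{L^r_JW^{\sigma,r}}
 &\lesssim\|f\|_{\cD^{\sigma+1-\frac4r+\eps}},\label{str1}\\
 \|e^{itA}f\|_{L^r_JL^\infty}
 &\lesssim\|f\|_{\cH^{1-\frac2r+\eps}}.\label{str2}
\end{align}
\end{theorem}

\begin{proof}
We may assume that $J=[0,1]$ and that $\eps$ is small. Let $f=\Pi_Nf$,
$\|f\|_{L^2}=1$ and $u=e^{itA}f$. For \eqref{str1} it suffices to bound the
left-hand side by $N^{\sigma+1-4/r+C\eps}$.

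The profile $g(t)=e^{it\Delta}u(t)$ satisfies
\[
 \delta_hg(t)=e^{i(t+h)\Delta}(e^{ihA}-e^{-ih\Delta})u(t).
\]
By \eqref{key}, $\|\delta_hg\|_{L^2}\lesssim N^\eps h^{1/2-\eps}$. Also
$\|g\|_{\cH^{1/2}}\lesssim N^{1/2}$. Interpolating, we get
$\|g\|_{C^{1/3}\cH^\eps}\lesssim N^{2\eps}$, so Proposition \ref{transfer}
gives $\|u\|_{L^4_JL^4}\lesssim N^{2\eps}$.

By Proposition \ref{op}.iii and interpolation, for $2\le p<\infty$,
\begin{equation}\label{gn}
 \|e^{-Y}v\|_{W^{a,p}}\lesssim\|v\|_{L^p}^{1-\theta}\|Av\|_{L^p}^\theta,
 \qquad\theta=\frac a{2-\kappa}\in[0,1].
\end{equation}
We always take $\kappa=\eps$. With $p=2$ and $a=1+\eps$ this gives
$\|u\|_{L^\infty L^\infty}\lesssim N^{1+C\eps}$. We interpolate with the $L^4$
bound, and apply the result also to $A^jf$, to find
\[
 \|A^ju\|_{L^r_JL^r}\lesssim N^{2j+1-\frac4r+C\eps},\qquad j\in\{-1,0,1\}.
\]
Multiplication by $e^{\pm Y}$ is bounded on $W^{\sigma,r}$. So \eqref{gn}
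settles the case $\sigma\ge0$. For $\sigma<0$ we write
$e^Yu=Be^{-Y}A^{-1}u$ and use \eqref{gn} again:
\[
 \|e^Yu\|_{L^r_JW^{-1,r}}\lesssim\|e^{-Y}A^{-1}u\|_{L^r_JW^{1,r}}
 \lesssim N^{-\frac4r+C\eps}.
\]
Interpolation with $\sigma=0$ completes the proof of \eqref{str1}. Finally,
\eqref{str2} follows from $W^{2/r+\eps,r}\subset L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The estimate is \eqref{str1} with $\sigma=0$. To see that the exponent cannot
be lowered, take $f=\sum_k\chi(k/N)e_k$ with
$0\ne\chi\in C_c^\infty(\R^2\setminus\{0\})$ and $N$ large. Then
$\|f\|_{\cH^\sigma}\sim N^{1+\sigma}$ and $\|f\|_{L^{r'}}\lesssim N^{2/r}$.
Since $\|(e^{itA}-1)f\|_{L^2}\lesssim|t|^{1/4}\|f\|_{\cH^{1/2}}$, we have
$|\langle e^{itA}f,f\rangle|\gtrsim N^2$ for $|t|\le cN^{-2}$. By H\"older's
inequality, $\|e^{itA}f\|_{L^r_{[0,1]}L^r}\gtrsim N^{2-4/r}$.
\end{proof}

For the cubic equation we also need bounds on
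\begin{equation}\label{duh}
 w(t)=e^{itA}w_0+i\int_0^te^{i(t-t')A}G(t')\,dt',\qquad t\in\R .
\end{equation}

\begin{corollary}[Inhomogeneous estimates]\label{inh}
Let $0\le c<a\le\frac12$, let $G$ vanish outside $[0,1]$, and suppose that
$\Lambda=\|w_0\|_{\cH^a}+\|G\|_{L^{4/3}_\R W^{a,4/3}}$ is finite. Then
$w\in C(\R;\cH^c)$, and for all intervals with $0<|J|\le1$ and all $h>0$,
\[
 \|w\|_{L^4_JW^{c,4}}+|J|^{-c/2}\|w\|_{L^4_JL^4}
 +h^{-c/2}\|\delta_hw\|_{L^4_JL^4}\lesssim\Lambda .
\]
The series $w=\sum_N\Pi_Nw$ converges in $L^4_JL^4$.
\end{corollary}

\begin{proof}
Fix $0<2\eps<a-c$. Put $w_N=\Pi_Nw$ and $\Lambda_N=N^{2\eps-a}\Lambda$. By the
dual of \eqref{str1} with $r=4$ and $\sigma=-a$, the map
$G\mapsto\int e^{-it'A}\Pi_NG(t')dt'$ has norm $O(N^{\eps-a})$ from
$L^{4/3}_{[0,1]}W^{a,4/3}$ to $L^2$. Together with \eqref{str1} and Lemma
\ref{ck}, this gives
\[
 \|w_N\|_{L^\infty_\R L^2}+\|w_N\|_{L^4_JL^4}
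 +N^{-c}\|w_N\|_{L^4_JW^{c,4}}+N^{-2}\|Aw_N\|_{L^4_JL^4}\lesssim\Lambda_N .
\]
The embeddings $\cH^{1/2}\subset L^4$ and $W^{a,4/3}\subset\cH^{a-1/2}$ give
\[
 \|w_N\|_{L^\infty_\R L^4}\lesssim N^{1/2}\Lambda_N,\qquad
 \|\Pi_NG\|_{L^{4/3}_\R L^4}\lesssim N\Lambda_N .
\]
Now $\delta_hw_N(t)=i\int_t^{t+h}(Aw_N+\Pi_NG)$. By H\"older's and Young's
inequalities in time,
\[
 \|w_N\|_{L^4_JL^4}\lesssim\min(1,|J|N^2)^{1/4}\Lambda_N,\qquad
 \|\delta_hw_N\|_{L^4_JL^4}\lesssim\min(1,hN^2)^{1/2}\Lambda_N .
\]
All claims follow since $c/2\le\frac14$ and
$\sum_NN^c\Lambda_N\lesssim\Lambda$.
\end{proof}

\section{Well-posedness of the stochastic NLS}\label{S5}

We first derive the identity that is used in all three regimes. For $h>0$ let
\[
 S_h(f)=\langle\sin(hA)f,f\rangle .
\]
These quantities determine the Sobolev norms. Indeed, for $0<s<1$ and
$0<\eta\le\infty$,
\begin{equation}\label{mult}
 m_\eta(\lambda):=\int_0^\eta\sin(h\lambda)\frac{dh}{h^{1+s}}
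 \sim\lambda^s\min(1,\eta\lambda)^{1-s},\qquad\lambda>0 .
\end{equation}
To see this, note that $\int_0^xy^{-1-s}\sin y\,dy$ is comparable to $x^{1-s}$
near $0$, and is positive for $0<x\le\infty$ because $y^{-1-s}$ decreases. By
Fubini's theorem,
$\int_0^\eta S_h(f)h^{-1-s}dh=\langle m_\eta(A)f,f\rangle$ for $f\in\cH^s$.

Call $(w_0,G)$ \emph{admissible on} $[0,T]$ if $G$ vanishes outside $[0,T]$,
and either $(w_0,G)\in L^2\times L^1_\R L^2$ or the hypotheses of Corollary
\ref{inh} hold.

\begin{lemma}\label{identity}
Let $(w_0,G)$ be admissible on $[0,T]$ and let $w$ be given by \eqref{duh}.
For all $h>0$,
\[
 S_h(w(T))-S_h(w_0)=\Re\int_0^T\langle G(t),w(t-h)-w(t+h)\rangle\,dt .
\]
\end{lemma}

\begin{proof}
Both sides are the sums of the same expressions for $\Pi_Nw$ and $\Pi_NG$, so
we may work in the finite-dimensional range of $\Pi_N$. As $A$ is
self-adjoint,
\[
 \frac d{dt}\Im\langle w(t+h),w(t)\rangle
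 =\Re\langle G(t+h),w(t)\rangle-\Re\langle G(t),w(t+h)\rangle .
\]
The differentiated quantity equals $S_h(w_0)$ for $t\le-h$ and $S_h(w(T))$ for
$t\ge T$. Integrate over $\R$.
\end{proof}

For a solution $u$ of \eqref{nls} define
\begin{equation}\label{Q}
 Q_h^\pm(t)=S_h(u(t))+\int_0^h\Big[
 \Re\big\langle F(u(t\pm\theta)),e^{\mp i(h-\theta)A}u(t)\big\rangle
 -\frac n{n+1}\cP(u(t\pm\theta))\Big]d\theta .
\end{equation}

\begin{proposition}[Cubic flux]\label{flux}
Let $u$ solve \eqref{mild} on $[0,T]$, with $(u_0,\mathbf1_{[0,T]}F(u))$
admissible. For $0<h\le T$,
\[
 |Q_h^-(T)-Q_h^+(0)|\le C_n\int_0^{T-h}\!\!\int_{\T^2}
 |\delta_hu(t)|^3\big(|u(t)|+|u(t+h)|\big)^{2n-1}dx\,dt .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{identity}. The parts of the integral in which $t-h<0$ or
$t+h>T$ are the terms containing $F$ in $Q_h^+(0)$ and $-Q_h^-(T)$. Write
$z=u(t,x)$, $z'=u(t+h,x)$, $\rho=|z|^2$ and $\rho'=|z'|^2$. What remains is
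the integral over $[0,T-h]\times\T^2$ of
\begin{align*}
 \Re\big(F(z')\bar z-F(z)\overline{z'}\big)
 &=\tfrac12(\rho'^n-\rho^n)(\rho'+\rho-|z'-z|^2)\\
 &=\frac n{n+1}(\rho'^{n+1}-\rho^{n+1})
 +\int_\rho^{\rho'}ny^{n-1}\Big(\frac{\rho+\rho'}2-y\Big)dy\\
 &\qquad-\tfrac12(\rho'^n-\rho^n)|z'-z|^2 .
\end{align*}
The first term integrates to
$\frac n{n+1}(\int_{T-h}^T-\int_0^h)\cP(u)\,dt$, which accounts for the terms
containing $\cP$ in \eqref{Q}. The second vanishes for $n=1$ and is
$O(|\rho'-\rho|^3(\rho+\rho')^{n-2})$ for $n\ge2$. Hence the last two terms
are $O(|z'-z|^3(|z|+|z'|)^{2n-1})$.
\end{proof}

For small $h$, $Q_h^\pm/(2h)$ approximates the energy
$E(u)=\frac12\langle Au,u\rangle+\frac1{2n+2}\cP(u)$. More precisely, with
$u=u(t)$ and $u_\theta=u(t\pm\theta)$,
\begin{equation}\label{R}
\begin{aligned}
 Q_h^\pm(t)&=S_h(u)+\frac h{n+1}\cP(u)+R_h^\pm(t),\\
 R_h^\pm(t)&=\int_0^h\Big[\Re\big\langle F(u_\theta),
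 e^{\mp i(h-\theta)A}u-u_\theta\big\rangle
 +\frac{\cP(u_\theta)-\cP(u)}{n+1}\Big]d\theta .
\end{aligned}
\end{equation}
Since $\bar u(-t)$ is also a solution, we consider only positive times.

\subsection{Low-regularity solutions}

Theorem \ref{T2} is the union of the next two results. The first follows from
the Strichartz estimates by the argument of \cite{BGT}, and it covers the
whole range when $n\ge2$.

\begin{proposition}\label{lwp}
Let $\max(\frac12,1-\frac1n)<s<1$. Then \eqref{nls} is LWP in $\cH^s$ up to a
time $T\sim(1+\|u_0\|_{\cH^s})^{-K}$, with uniqueness in
$C_{[0,T]}\cH^s\cap L^{2n}_{[0,T]}L^\infty$. Moreover
$F(u)\in L^1_{[0,T]}\cH^s$.
\end{proposition}

\begin{proof}
Choose $p>2n$ with $p\ge4$ and $1-\frac2p<s$. Let $\|\cdot\|$ be the norm of
$C_{[0,T]}\cH^s\cap L^p_{[0,T]}L^\infty$, where $T\le1$. By \eqref{str2} and
Minkowski's inequality, the function \eqref{duh} obeys
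$\|w\|\lesssim\|w_0\|_{\cH^s}+\|G\|_{L^1\cH^s}$. By Lemma \ref{prod}.iii,
\[
 \|F(u)-F(v)\|_{L^1_{[0,T]}\cH^s}
 \lesssim T^{1-\frac{2n}p}(\|u\|+\|v\|)^{2n}\|u-v\| .
\]
So \eqref{mild} is solved by contraction in a ball of radius
$C\|u_0\|_{\cH^s}$, with Lipschitz dependence on $u_0$. Uniqueness in the
stated class follows from Gronwall's lemma in $L^2$.
\end{proof}

For $n=1$ and $s\le\frac12$ a direct contraction would lose $\eps$ derivatives
on the factor of highest frequency. We use energy estimates instead, in the
space
\[
 \cX^s_T=C_{[0,T]}\cH^s\cap L^4_{[0,T]}W^{\frac{3s}4,4}.
\]

\begin{theorem}[The cubic equation]\label{cubic}
Let $n=1$ and $0<s\le\frac12$. If $\|u_0\|_{\cH^s}<R$ and
$T=c(1+R)^{-16/s}$ with $c>0$ small, then \eqref{mild} has a unique solution
in $\cX^s_T$. It depends continuously on $u_0$, and two such solutions satisfy
$\|u-v\|_{C_{[0,T]}\cH^{s/4}}\lesssim_R\|u_0-v_0\|_{\cH^{s/4}}$.
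\end{theorem}

\begin{proof}
Put $a=\frac{3s+s^2}4\in(\frac{3s}4,s)$ and $\alpha=\frac{3s}8$, and let
$T\le1$. By interpolation and Sobolev embedding, $\cX^s_T$ embeds, uniformly
in $T$, into
\[
 L^{\frac4{1-s}}_{[0,T]}W^{a,\frac4{1+s}}\quad\text{and}\quad
 L^4_{[0,T]}L^{\frac8{2-s}} .
\]
Lemma \ref{prod}.iii and H\"older's inequality in time therefore give
\begin{equation}\label{tri}
 \|u_1u_2u_3\|_{L^{4/3}_{[0,T]}W^{a,4/3}}
 \lesssim T^{s/4}\prod_{j=1}^3\|u_j\|_{\cX^s_T}.
\end{equation}

\emph{Step 1: a priori bounds.} Let $u\in\cX^s_T$ be a solution and
$\Lambda=\|u_0\|_{\cH^s}+T^{s/4}\|u\|^3_{\cX^s_T}$. Fix $0<t\le T$. By
\eqref{tri}, Corollary \ref{inh} applies with $c=2\alpha$ and
$G=\mathbf1_{[0,t]}F(u)$, that is, to the extension of $u|_{[0,t]}$ by linear
solutions. We claim that
\[
 |S_h(u(t))-S_h(u_0)|\lesssim\min(h,t)^{3\alpha}\Lambda^4 .
\]
For $h\le t$ use Proposition \ref{flux} on $[0,t]$. The flux is
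$O(h^{3\alpha}\Lambda^4)$ by H\"older's inequality. The integrals in \eqref{Q}
contain four factors of the extension, each on a time interval of length $h$,
so they are $O(h^{4\alpha}\Lambda^4)$. For $h>t$ the right-hand side in Lemma
\ref{identity} is $O(t^{4\alpha}\Lambda^4)$ for the same reason.

Since $3\alpha-s=\frac s8>0$, we can integrate the claim against $h^{-1-s}dh$:
\begin{equation}\label{tail}
 \langle m_\eta(A)u(t),u(t)\rangle\le\langle m_\eta(A)u_0,u_0\rangle
 +C\min(\eta,T)^{s/8}\Lambda^4 .
\end{equation}
Taking $\eta=\infty$ and using Corollary \ref{inh} once more, we obtain
$\|u\|_{\cX^s_T}\lesssim\Lambda+T^{s/16}\Lambda^2$. The same holds on all
shorter intervals $[0,T']$, and the norm is continuous in $T'$. A continuity
argument gives $\|u\|_{\cX^s_T}\lesssim R$ when $T\le c(1+R)^{-16/s}$.

\emph{Step 2: differences.} Let $u,v\in\cX^s_T$ be solutions. In this step
constants may depend on their norms. Fix $t\le T$, and let $w$ be the
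extension of $(u-v)|_{[0,t]}$ by linear solutions. It is of the form
\eqref{duh} with
\[
 G=Vw+W\bar w,\qquad V=\mathbf1_{[0,t]}(|u|^2+|v|^2),\qquad
 W=\mathbf1_{[0,t]}uv .
\]
Let $\gamma=\frac s4$ and
$\Lambda'=\|u_0-v_0\|_{\cH^\gamma}+T^{\gamma/4}\|u-v\|_{\cX^\gamma_T}$. By
\eqref{tri} with $\gamma$ in place of $s$, and by Corollary \ref{inh}, we have
$\|w\|_{L^4_JW^{3\gamma/4,4}}\lesssim\Lambda'$ whenever $|J|\le1$. Because $V$
is real, Lemma \ref{identity} takes the form
\[
 S_h(w(t))-S_h(w(0))=\Re\int_\R\int_{\T^2}
 \Big(\delta_hV\;w(\cdot+h)\,\bar w+\delta_hW\;\bar w(\cdot+h)\,\bar w\Big).
\]
Corollary \ref{inh} gives
$\|\delta_h(\mathbf1_{[0,t]}u)\|_{L^4_\R L^4}\lesssim\min(h,1)^\alpha$, and
likewise for $v$. So $\delta_hV$ and $\delta_hW$ are $O(\min(h,1)^\alpha)$ in
$L^2_\R L^2$. They are supported in two time intervals of length at most one,
so the right-hand side is $O(\min(h,1)^\alpha\Lambda'^2)$. As $\gamma<\alpha$,
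integration against $h^{-1-\gamma}dh$ gives
$\|w(t)\|_{\cH^\gamma}\lesssim\Lambda'$.

Thus $\|u-v\|_{\cX^\gamma_T}\lesssim\Lambda'$. For small $T$ the second term
of $\Lambda'$ can be absorbed. Iterating over short intervals, we get
\begin{equation}\label{lip}
 \|u-v\|_{\cX^\gamma_T}\lesssim\|u_0-v_0\|_{\cH^\gamma}.
\end{equation}
In particular solutions are unique.

\emph{Step 3: existence and continuity.} Let $u_0^j\to u_0$ in $\cH^s$, and
let $u^j\in\cX^s_T$ be solutions with these data. By Step 1 and \eqref{lip},
they are bounded in $\cX^s_T$ and Cauchy in $\cX^\gamma_T$. By \eqref{mult},
the right-hand side of \eqref{tail} tends to zero as $\eta\to0$, uniformly in
$j$, while the left-hand side controls
$\|\mathbf1_{A\ge1/\eta}u^j(t)\|_{\cH^s}^2$. Hence $(u^j)$ is Cauchy in
$C_{[0,T]}\cH^s$. By Corollary \ref{inh} it is bounded in
$L^4_{[0,T]}W^{c,4}$ for some $c>\frac{3s}4$. It therefore converges in
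$\cX^s_T$, and the limit is a solution by \eqref{tri}.

This proves continuous dependence. For existence take $u_0^j\in\cH^{3/4}$. The
solutions given by Proposition \ref{lwp} are global by Theorem \ref{T3}, whose
proof below does not use the present theorem. They lie in $\cX^s_T$ by
\eqref{str1}.
\end{proof}

\subsection{Global well-posedness below the energy space}

Let $1-\frac1{3n}<s<1$ and let $u$ be the maximal solution given by
Proposition \ref{lwp}. In this subsection constants may depend on
$\|u_0\|_{\cH^s}$. For large $N$ put
\[
 \mu=N^{1-s},\qquad\nu=1-3n(1-s)>0,\qquad\text{so that }\mu^{3n}=N^{1-\nu}.
\]
Our almost conserved energy is
\[
 \cE(f)=\int_0^{N^{-2}}\Big(S_h(f)+\frac h{n+1}\cP(f)\Big)\frac{dh}{h^{1+s}}
 \sim\big\langle\min(A^s,\mu^{-2}A)f,f\big\rangle+\mu^{-2}\cP(f),
\]
where we used \eqref{mult}. Since $\cH^s\subset L^{2n+2}$, the local theory
gives $T_0>0$ and $C_1$, independent of $N$, with $\cE(u(t))\le C_1$ on
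$[0,T_0]$.

\begin{proposition}[Almost conservation]\label{almost}
Let $\eps>0$ be small and $N\ge N_0(\eps,\|u_0\|_{\cH^s})$. Suppose that
$T\ge T_0$, that $u$ exists on $[0,T]$, and that $\cE(u(t))\le C_1+1$ there.
Then
\[
 |\cE(u(T))-\cE(u_0)|\lesssim(1+T)N^{-\nu+C\eps}.
\]
\end{proposition}

\begin{proof}
We use the norm
\[
 \|f\|_*=\inf\{\mu^{-1}\|f_1\|_{\cH^{1-\eps}}+\|f_2\|_{\cH^s}:f=f_1+f_2\}.
\]
Splitting $u(t)$ spectrally at $A=N^2$, we find on $[0,T]$
\begin{equation}\label{boot}
 \|u\|_*\lesssim1,\qquad\|u\|_{\cH^s}\lesssim\mu,\qquad
 \cP(u)\lesssim\mu^2,\qquad\|F(u)\|_{\cH^\eps}\lesssim\mu^{2n+1}.
\end{equation}
The last bound follows from the second by Lemma \ref{prod}.iii and Sobolev
embedding, since $(2n+1)(1-s)+\eps\le1$ for $\eps\le\nu$.

\emph{Step 1: bounds on short intervals.} Set
\[
 \tau=\mu^{-2n}N^{-3n\eps}\ge N^{-1},\qquad
 \Theta=\mu\tau^{\frac1{6n}}N^\eps\ge1,
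\]
and let $J\subset[0,T]$ have length at most $2\tau$. Apply \eqref{str2} to
$f_1$ with $r=1/\eps$, followed by H\"older's inequality in time, and to $f_2$
with $r=6n$. This gives
$\|e^{itA}f\|_{L^{6n}_IL^\infty}\lesssim\Theta\|f\|_*$ on every interval $I$
of length at most $2\tau$. The number $y=\|u\|_{L^{6n}_JL^\infty}$ is finite
because $F(u)\in L^1_J\cH^s$. By Duhamel's formula and Lemma \ref{tame},
\[
 y\lesssim\Theta\Big(1+\int_J\|F(u)\|_*dt\Big),\qquad
 \int_J\|F(u)\|_*dt\lesssim\tau^{2/3}y^{2n}.
\]
Since $\tau^{2/3}\Theta^{2n}=N^{-n\eps}$ is small, a continuity argument in
the length of $J$ gives $y\lesssim\Theta$ and $\int_J\|F(u)\|_*dt\lesssim1$.
Consequently
\begin{equation}\label{low}
 \big\||u|^{2n-1}\big\|_{L^4_JL^4}^4
 \le\int_J\cP(u)\|u\|_{L^\infty}^{6n-6}dt
 \lesssim\mu^2\tau^{1/n}\Theta^{6n-6}\lesssim\mu^{4n-4}N^{C\eps}.
\end{equation}

\emph{Step 2: increments.} Let $0<h\le N^{-2}$, so that
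$\mu h^{1/2}\le h^{s/2}$ and $h\mu^{6n}\le1$. The spectral theorem gives
\begin{equation}\label{eih}
 \|(e^{\pm ihA}-1)f\|_{\cH^\eps}
 \lesssim\big(\mu h^{\frac12-\eps}+h^{\frac{s-\eps}2}\big)\|f\|_*
 \lesssim h^{\frac s2-\eps}\|f\|_* .
\end{equation}
Let $J\subset[0,T-h]$ have length at most $\tau$, and write
\begin{equation}\label{split}
 \delta_hu(t)=(e^{ihA}-1)u(t)
 +i\int_0^he^{i(h-\theta)A}F(u(t+\theta))\,d\theta .
\end{equation}
The first term solves the linear equation with forcing $(e^{ihA}-1)F(u)$. By
\eqref{str1}, \eqref{eih} and Step 1, it is $O(h^{s/2-\eps})$ in $L^4_JL^4$.
By H\"older's inequality in $\theta$, \eqref{str1} and \eqref{boot}, the
fourth power of the $L^4_JL^4$ norm of the second term is at most
\[
 h^3\int_{J+[0,h]}\int_0^h\|e^{i\theta A}F(u(t'))\|_{L^4}^4\,d\theta\,dt'
 \lesssim h^3\tau\mu^{8n+4}\le h^3\mu^{6n+4}\le h^{2s}.
\]
Hence $\|\delta_hu\|_{L^4_JL^4}\lesssim h^{s/2-\eps}$. We cover $[0,T-h]$ by
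$O((1+T)/\tau)$ such intervals. Proposition \ref{flux} and \eqref{low} give
\[
 |Q_h^-(T)-Q_h^+(0)|\lesssim(1+T)\mu^{3n-1}N^{C\eps}h^{\frac{3s}2-3\eps}.
\]
Since $\mu^{3n-1}N^{-s}=N^{-\nu}$, the integral of this against $h^{-1-s}dh$
over $(0,N^{-2}]$ is $O((1+T)N^{-\nu+C\eps})$.

\emph{Step 3: the remainders.} By \eqref{boot}, \eqref{eih} and
\eqref{split}, the differences $u_\theta-u$ and $e^{\mp i(h-\theta)A}u-u$ in
\eqref{R} have $L^2$ norm
$O(N^{-s+2\eps}+N^{-2}\mu^{2n+1})=O(\mu N^{-1+2\eps})$. Using
$\|F(u)\|_{L^2}\lesssim\mu^{2n+1}$, we obtain
\[
 |R_h^+(0)|+|R_h^-(T)|\lesssim h\mu^{2n+2}N^{-1+2\eps}.
\]
This integrates to $O(\mu^{2n}N^{-1+2\eps})=O(N^{-\nu+2\eps})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Given $T_1>0$, let $N$ be a large multiple of $(1+T_1)^{1/(\nu-C\eps)}$. For
$T\le T_1$, Proposition \ref{almost} improves the bound $\cE\le C_1+1$ on
$[0,T]$ to $\cE\le C_1+\frac12$. By continuity this bound holds for all
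$t\le T_1$ in the lifespan of $u$. It implies
$\|u(t)\|_{\cH^s}\lesssim N^{1-s}$. So $u$ extends beyond $T_1$ by Proposition
\ref{lwp}, and it obeys the stated bound. Continuous dependence follows by
iterating the local result.
\end{proof}

\subsection{Growth of norms of strong solutions}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T3} the solution is global, with
$u\in L^{2n}_{\rm loc}L^\infty$ and $F(u)\in C(\R;L^2)$. On bounded time
intervals Gronwall's lemma gives
$\|\delta_hu(t)\|_{L^2}\lesssim\|\delta_hu(0)\|_{L^2}\lesssim h$. So $u$ is
locally Lipschitz in $L^2$, and $Au=-i\partial_tu-F(u)$ is locally bounded in
$L^2$. The energy is then locally Lipschitz with derivative
$\Re\langle Au+F(u),\partial_tu\rangle=0$, so it is conserved.

From now on constants may depend on $u_0$ but not on time. By conservation of
energy, $u$ is bounded in $\cD^1$ and in every $L^p$ with $p<\infty$, and
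$F(u)$ is bounded in $\cH^{1/2}$. Fix $T\ge1$ and put
\[
 K=1+\sup_{[0,T]}\|Au\|_{L^2},\qquad\eta_h=\min(h^{1/2},hK),\qquad0<h\le1 .
\]
By \eqref{split}, on $[0,T]$ we have
$\|\delta_hu\|_{L^2}+\|(e^{\pm ihA}-1)u\|_{L^2}\lesssim\eta_h$. These
differences are bounded in every $L^p$ with $p<\infty$. Hence, for small
$\eps>0$, they are $O(\eta_h^{1-\eps})$ in $L^q$ for some $q>2$, and
$\|\delta_hF(u)\|_{L^2}\lesssim\eta_h^{1-\eps}$.

\emph{The flux.} Interpolation with the $\cH^{1/2}$ bounds gives
$\|\delta_hu\|_{\cH^\eps}+\|\delta_hF(u)\|_{\cH^\eps}
\lesssim\eta_h^{1-3\eps}$. Since $\delta_hu$ solves the linear equation with
forcing $\delta_hF(u)$, \eqref{str1} yields
$\|\delta_hu\|_{L^4_JL^4}\lesssim\eta_h^{1-3\eps}$ on unit intervals
$J\subset[0,T]$. By Proposition \ref{flux}, for $1\le t\le T$,
\begin{equation}\label{g1}
 \int_0^1|Q_h^-(t)-Q_h^+(0)|\frac{dh}{h^3}
 \lesssim T\int_0^1\eta_h^{3-9\eps}\frac{dh}{h^3}\lesssim TK^{1+9\eps}.
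\end{equation}

\emph{The remainders.} We treat $R_h^+$; the other sign is symmetric. In the
notation of \eqref{R}, let $a_\theta=u_\theta-u$ and
$b_\theta=(e^{-i\theta A}-1)u$. Replace $F(u_\theta)$ by $F(u)$, and
$\cP(u_\theta)-\cP(u)$ by $(2n+2)\Re\langle F(u),a_\theta\rangle$. The errors
are quadratic in $a$ and $b$, hence of size
$O(\eta_h^{2-2\eps})=O((hK)^{5/4})$. Therefore
\[
 R_h^+=\int_0^h\Re\langle F(u),a_\theta+b_\theta\rangle\,d\theta
 +O(h^{9/4}K^{5/4}).
\]
By \eqref{split}, the bound on $\delta_hF(u)$ and the boundedness of $F(u)$ in
$\cH^{1/2}$,
\[
 a_\theta+b_\theta=2(\cos(\theta A)-1)u+i\theta F(u)+O_{L^2}(\theta^{5/4}).
\]
The first term is $O(\theta^{5/4}K)$ in $\cH^{-1/2}$. The second does not
contribute, because $\Re\langle F(u),iF(u)\rangle=0$. Thus
\begin{equation}\label{g2}
 |R_h^+(0)|+|R_h^-(t)|\lesssim h^{9/4}K^{5/4}.
\end{equation}

\emph{Conclusion.} By \eqref{R} and conservation of energy,
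\[
 \langle(hA-\sin(hA))u(t),u(t)\rangle=2hE(u_0)-Q_h^\pm(t)+R_h^\pm(t).
\]
Also $\int_0^1(h\lambda-\sin(h\lambda))h^{-3}dh\sim\lambda^2$ for
$\lambda\ge1$. Subtract the identities at times $t$ and $0$, and integrate
against $h^{-3}dh$. With \eqref{g1}, \eqref{g2} and the boundedness of $Au$ on
$[0,1]$, this gives
\[
 K^2\lesssim1+K^{5/4}+TK^{1+9\eps}.
\]
Hence $K\lesssim T^{1/(1-9\eps)}$.
\end{proof}

\appendix
\section{Product estimates and other tools}

\begin{lemma}[Products]\label{prod}
Let $1<p<\infty$.
\begin{enumerate}[i.]
\item If $|\sigma|<\beta$, then
$\|fg\|_{W^{\sigma,p}}\lesssim\|f\|_{\cC^\beta}\|g\|_{W^{\sigma,p}}$.
\item If $0<\beta<\sigma$, then
$\|fg\|_{W^{-\sigma,p}}\lesssim\|f\|_{\cC^{-\beta}}\|g\|_{W^{\sigma,p}}$ and
$\|fg\|_{\cC^{-\beta}}\lesssim\|f\|_{\cC^{-\beta}}\|g\|_{\cC^\sigma}$.
\item If $\sigma>0$ and $\frac1p=\frac1{p_i}+\frac1{q_i}$ with
$1<p_i<\infty$ and $1<q_i\le\infty$, then
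\[
 \|fg\|_{W^{\sigma,p}}\lesssim\|f\|_{W^{\sigma,p_1}}\|g\|_{L^{q_1}}
 +\|g\|_{W^{\sigma,p_2}}\|f\|_{L^{q_2}} .
\]
\end{enumerate}
\end{lemma}

Parts i and ii are standard consequences of the paraproduct estimates, see
\cite[Chapter 2]{BCD}. Part iii is the fractional Leibniz rule, see \cite{BOZ}
for the torus.

\begin{lemma}[Tame estimate]\label{tame}
Let $0<s<1-\eps<1$. The norm $\|\cdot\|_*$ from the proof of Proposition
\ref{almost} satisfies $\|F(f)\|_*\lesssim\|f\|_{L^\infty}^{2n}\|f\|_*$,
uniformly in $\mu\ge1$.
\end{lemma}

\begin{proof}
Let $\omega(\lambda)=\min(\lambda^s,\mu^{-1}\lambda^{1-\eps})$. Then
$\|f\|_*^2\sim\sum_k\omega(\langle k\rangle)^2|\hat f(k)|^2$. The function
$\omega(\lambda)\lambda^{-s}$ is nondecreasing and
$\omega(\lambda)\lambda^{\eps-1}$ is nonincreasing. So Plancherel's theorem
gives, uniformly in $\mu$,
\[
 \|f\|_*^2\sim\mu^{-2}\|f\|_{L^2}^2
 +\int_{|y|\le1}\|f(\cdot+y)-f\|_{L^2}^2\,\omega(|y|^{-1})^2\frac{dy}{|y|^2}.
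\]
Now use $|F(z)-F(z')|\lesssim(|z|+|z'|)^{2n}|z-z'|$.
\end{proof}

\begin{lemma}[{Matrix concentration, \cite[Theorem 4.1]{Tr}}]\label{tropp}
Let $X=\sum_j\gamma_jX_j$ be a finite sum, with independent real standard
Gaussians $\gamma_j$ and fixed Hermitian $d\times d$ matrices $X_j$. Then
$\mathbb P(\|X\|\ge x)\le2d\exp(-x^2/(2\|\E X^2\|))$ for $x>0$.
\end{lemma}

\begin{lemma}[Christ--Kiselev \cite{CK}]\label{ck}
Let $1\le p<q\le\infty$, and let $\mathcal K(t,t')$ be a continuous kernel
with values in the bounded operators between Banach spaces $E_1$ and $E_2$. If
$G\mapsto\int\mathcal K(t,t')G(t')dt'$ has norm $C_*$ from $L^pE_1$ to
$L^qE_2$, then the operator with the integral restricted to $t'<t$ has norm at
most $C_{p,q}C_*$.
\end{lemma}

Finally, the classical divisor bound implies that for every $\eps>0$
\begin{equation}\label{divisor}
 \#\{k\in\Z^2:|k|^2=q\}\le C_\eps(1+q)^\eps,\qquad q\ge0 .
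\end{equation}

\end{document}
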